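\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\let\phi\varphi
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Rinv}{\mathcal{R}^{\mathrm{inv}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the handle attachment theorem]
{A short proof of the handle attachment theorem for invertible Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Dahl and Gro\ss e says that a metric with invertible Dirac
operator on a spin manifold with boundary can be extended over a handle of
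codimension at least two. We derive this theorem from a weighted inequality
for spinors on manifolds with a rotational symmetry. The handle is attached in
one step, and invertibility follows from a direct estimate. The estimate also
shows that the loss in the spectral gap can be made arbitrarily small.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many existence theorems in Riemannian geometry rest on the fact that some
property of a metric survives surgery. For positive scalar curvature this holds
in codimension at least three, by Gromov and Lawson \cite{GL} and Schoen and
Yau \cite{SY}. Gajer \cite{Gajer} and Carr \cite{Carr} obtained versions for
handles attached to a boundary. On a closed spin manifold, invertibility of the
Dirac operator is a weaker property than positive scalar curvature. B\"ar and
Dahl \cite{BD} showed that it survives the same surgeries, and Ammann, Dahl and
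Humbert reached codimension two.

\begin{thm}[{\cite[Theorem~1.2]{ADH}}] \label{thm_ADH}
If $\widetilde M$ arises from a closed Riemannian spin manifold $(M,g)$ by a
spin surgery of codimension at least two, then
$\dim\ker D^{\tilde g}\leq\dim\ker D^g$ for some metric $\tilde g$ on
$\widetilde M$.
\end{thm}

Dahl \cite{Dahl} extended metrics with invertible Dirac operator over the trace
of a surgery of codimension at least three. Dahl and Gro\ss e \cite{DG} then
treated handles of codimension at least two on any compact spin manifold with
boundary. Our purpose is to give a simpler proof of their theorem. None of the
surgery results just mentioned will be used.

The setting is that of \cite{DG}. Let $M$ be a compact spin manifold with
boundary, of dimension $n+1$, and let $g$ be a metric of the form
$\partial g+dt^2$ near $\partial M$. Adding the cylinder
$(\partial M\times[0,\infty),\partial g+dt^2)$ gives a complete manifold
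$(M_\infty,g)$. Let $\lambda(g)$ be the distance from $0$ to the
$L^2$-spectrum of the Dirac operator on $M_\infty$. We write $g\in\Rinv(M)$ if
this operator is invertible, that is, if $\lambda(g)>0$.

Let $f:S^k\times B^{n-k}\to\partial M$ be an embedding, put
$S:=f(S^k\times\{0\})$, and let $M''$ be the result of attaching the handle
$B^{k+1}\times B^{n-k}$ along $f$. We assume that $f$ respects orientations and
spin structures, so that those of $M$ extend to $M''$.

\begin{thm} \label{thm_main}
Suppose that $g\in\Rinv(M)$ and $n-k\geq2$. Let $\mathcal U$ be a neighbourhood
of $S$ in $M$, and let $0<\mu<\lambda(g)$. Then there is a metric
$g''\in\Rinv(M'')$ which equals $g$ on $M\setminus\mathcal U$ and satisfies
$\lambda(g'')>\mu$.
\end{thm}

Without the bound $\lambda(g'')>\mu$ this is \cite[Theorem~1.2]{DG}. Together
with its version for manifolds with corners, which our proof also covers
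(Remark~\ref{rem_corners}), it underlies the results of \cite{DG} on
non-isotopic metrics, concordance classes and generic metrics.

The proof in \cite{DG}, the only earlier one we know of in codimension two,
consists of two approximations and two surgeries. Each of these four steps is
an argument by contradiction. A sequence of harmonic spinors is shown to
converge away from a submanifold, the singularity of the limit is removed, and
decay estimates on the cylinder are used to show that the limit is not zero.
Two further compactness arguments on the boundary control the essential
spectrum. Compactness and removal of singularities are also the tools for the
parametrized version of Theorem~\ref{thm_ADH} by Gro\ss e and Pederzani
\cite{GP}.

We instead bound $\|D\phi\|$ from below for all compactly supported spinors
$\phi$. No limits of harmonic spinors are taken, and neither the essential
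spectrum nor the Dirac operator of the boundary appears. There are two main
points. First, rotational symmetry in just two of the directions normal to $S$
gives a weighted inequality, Lemma~\ref{lem_hardy}, with a universal constant.
Hence the shape of the handle does not matter, and a convex combination of
metrics will do. Second, the error made in cutting off a spinor near the handle
is paired with a test spinor instead of being estimated in $L^2$. The weighted
inequality can then be applied to both factors, and this is enough in
codimension two.

Several ingredients come from earlier work. The approximating metrics in Step~1
are those of \cite[Proposition~3.2]{ADH} and \cite[Section~3.2]{DG}. A
conformal change to a product with a round sphere is used in
\cite[Proposition~3.5]{ADH}, and again in \cite{DG}, to keep harmonic spinors
from concentrating in a neck. Lemma~\ref{lem_hardy} applies that idea to a
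circle and retains the weights. The effect of short circles with the bounding
spin structure on the spectrum is known from \cite{AB,Ammann}, and weighted
Hardy inequalities for the Euclidean Dirac operator are studied in \cite{AT}.
Direct cut-off estimates are used in codimension at least three in
\cite{BD,Dahl}, and logarithmic cut-off functions are the classical device in
codimension two. For the related problem of cutting out a thin tube and
imposing a chiral boundary condition, see \cite{QSW}.

\section{Preliminaries}

\subsection{Notation}

We write $\xi^l$ for the Euclidean metric on $\mR^l$, $B^l(R)$ for the open
ball of radius $R$, and $\sigma^l$ for the metric of the unit sphere $S^l$. The
$L^2$-product and $L^2$-norm of spinors are $(\cdot,\cdot)$ and $\|\cdot\|$,
and $\|\cdot\|_A$ is the $L^2$-norm over a subset $A$. A \emph{test spinor} is
a smooth spinor with compact support. We fix a smooth function
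$\eta:\mR\to[0,1]$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$ and
$|\eta'|\leq2$.

\subsection{The spectral gap on manifolds with cylindrical ends}

The Dirac operator of a complete spin manifold is essentially self-adjoint on
test spinors \cite[Theorem~II.5.7]{LM}. So $\lambda(g)$ is the largest constant
such that $\|D\psi\|\geq\lambda(g)\|\psi\|$ for all test spinors $\psi$ on
$M_\infty$. If $\lambda(g)>0$, then the spinors $D\psi$ are dense in $L^2$, and
every $u\in L^2$ satisfies
\begin{equation} \label{eq_dual}
\|u\|=\sup\bigl\{|(u,D\psi)| : \psi\text{ a test spinor},\ \|D\psi\|\leq1\bigr\}.
\end{equation}
The scalar curvature of $M_\infty$ is bounded. If $\lambda(g)>0$, the
Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\scal/4$ therefore
gives a constant $C$ such that
\begin{equation} \label{eq_H1}
\|\psi\|+\|\nabla\psi\|\leq C\|D\psi\|
\end{equation}
for all test spinors $\psi$.

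\subsection{Changing the metric}

The spinor bundles of two metrics $g$ and $g'$ are identified by the fibrewise
isometry of Bourguignon and Gauduchon, which we omit from the notation. If
$|g'-g|\leq1/2$, their formula \cite[Th\'eor\`eme~20]{BG} gives the pointwise
bound
\begin{equation} \label{eq_BG}
|D^{g'}\phi-D^g\phi|\leq C|g'-g|\,|\nabla\phi|
+C\bigl(|g'-g|+|\nabla(g'-g)|\bigr)|\phi| .
\end{equation}
Here norms and connections are those of $g$, and $C$ depends only on the
dimension. For a conformal change $\tilde g=w^{-2}g$ in dimension $n+1$ one has
\cite[Section~1.4]{Hitchin}
\begin{equation} \label{eq_conf}
D^{\tilde g}(w^{n/2}\phi)=w^{n/2+1}D^g\phi .
\end{equation}

\subsection{A weighted inequality}

\begin{defn} \label{def_rot}
Let $(V,g)$ be a Riemannian spin manifold without boundary, possibly
incomplete. Let $w:V\to[0,\infty)$ be a continuous function whose zero set $Z$
is a submanifold of codimension two. We call $V$ \emph{rotationally symmetric
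with radius $w$} if the following hold.
\begin{itemize}
\item[(a)] $V\setminus Z=N\times\mR/2\pi\mZ$ with $g=g_N+w^2d\theta^2$, where
$g_N$ and $w$ do not depend on the angle $\theta$.
\item[(b)] The spin structure is bounding along each circle
$\{x\}\times\mR/2\pi\mZ$. This means that a rotation invariant frame of $TV$
along the circle does not lift to a closed loop in the spin structure.
\end{itemize}
\end{defn}

Condition (b) does not involve the metric, and its validity is locally constant
in $x\in N$. It holds for polar coordinates on a product with a disc, since the
polar frame makes one full turn relative to the Cartesian frame, and the latter
extends over the disc.

\begin{lemma} \label{lem_hardy}
If $V$ is rotationally symmetric with radius $w$, then every test spinor $\phi$
on $V$ satisfies
\[
\|w^{-1/2}\phi\|\leq2\,\|w^{1/2}D\phi\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $\phi$ vanishes near $Z$. Let $\dim V=n+1$, and put
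$\tilde\phi:=w^{n/2}\phi$ and $\tilde g:=w^{-2}g=w^{-2}g_N+d\theta^2$. By
\eqref{eq_conf} and $dv^{\tilde g}=w^{-n-1}dv^g$, the claim becomes
$\|\tilde\phi\|\leq2\|D^{\tilde g}\tilde\phi\|$, with norms taken in the
product metric $\tilde g$. For this metric write
\[
D^{\tilde g}=P+Q,\qquad
P:=\partial_\theta\cdot\nabla_{\partial_\theta},\qquad
Q:=\sum_i e_i\cdot\nabla_{e_i},
\]
where $(e_i)$ is a local orthonormal frame of $N$. Both operators are
symmetric. As $\tilde g$ is a product, $Q$ commutes with
$\nabla_{\partial_\theta}$ and anticommutes with Clifford multiplication by
$\partial_\theta$. Thus $PQ+QP=0$, and
\[
\|D^{\tilde g}\tilde\phi\|^2=\|P\tilde\phi\|^2+\|Q\tilde\phi\|^2
\geq\|\nabla_{\partial_\theta}\tilde\phi\|^2 .
\]
Rotation invariant frames are $\tilde g$-parallel along the circles. By (b),
parallel transport of spinors around each circle is therefore $-1$. In a
parallel frame, the Fourier series of $\tilde\phi$ on a circle has its
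frequencies in $\mZ+\frac12$. This gives
$\|\nabla_{\partial_\theta}\tilde\phi\|\geq\frac12\|\tilde\phi\|$, as required.

For general $\phi$, apply the result to $\gamma_j\phi$, where
$\gamma_j:=1-\eta(j\dist(\cdot,Z))$ and $j$ is large. We obtain
\[
\|w^{-1/2}\gamma_j\phi\|\leq2\|w^{1/2}D\phi\|+4j\,\|w^{1/2}\phi\|_{T_j},
\]
where $T_j:=\supp\phi\cap\{\dist(\cdot,Z)\leq2/j\}$. The volume of $T_j$ is
$O(j^{-2})$ and $\sup_{T_j}w\to0$, so the last term tends to zero. Fatou's
lemma finishes the proof.
\end{proof}

\section{Handle attachment}

\subsection{Overview of the proof}

In Step~1 we make the metric rotationally symmetric near $S$. In Step~2 we
attach a thin handle with the same symmetry. In Step~3 we compare the two
spectral gaps, using Lemma~\ref{lem_hardy} on both manifolds.

Put $m:=n-k\geq2$. By uniqueness of tubular neighbourhoods we may assume that,
near $S^k\times\{0\}$, the embedding $f$ is the normal exponential map of
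$S\subset\partial M$ in an orthonormal frame of the normal bundle. This changes
$M''$ only by a spin diffeomorphism which is the identity on
$M\setminus\mathcal U$. For small $R_0>0$ we then have coordinates
\[
(p,y,t)\in S^k\times\overline{B^m(R_0)}\times[-R_0,\infty)\subset M_\infty
\]
in which $g=\partial g+dt^2$ and $M$ is given by $t\leq0$. At $y=0$ the metric
$g$ agrees with
\[
g_0:=h+\xi^m+dt^2,
\]
where $h$ is the metric induced on $S$. We set
\[
r:=\sqrt{|y|^2+\min(t,0)^2},\qquad U(a):=\{r<a\},\qquad
\eta_a:=\eta(|y|/a)\,\eta(-t/a).
\]
Thus $r$ is the $g_0$-distance to $S\times[0,\infty)$. For $3a<R_0$ the
function $\eta_a$, extended by zero, is smooth on $M_\infty$. It equals $1$ on
$U(a)$, is supported in $U(3a)$, is independent of $t$ for $t\geq-a$, and
satisfies $|d\eta_a|_{g_0}\leq4/a$.

\subsection{Step 1: A product metric near the sphere}

For small $\delta>0$ define
\[
g_\delta:=g+\eta_\delta(g_0-g).
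\]
This metric is cylindrical for $t\geq-\delta$. It equals $g_0$ on $U(\delta)$
and $g$ outside $U(3\delta)$.

\begin{prop} \label{prop_approx}
If $g\in\Rinv(M)$, then
$\liminf_{\delta\to0}\lambda(g_\delta)\geq\lambda(g)$.
\end{prop}

\begin{proof}
All norms refer to $g$, and $C$ denotes constants independent of $\delta$ and
of the test spinor $\phi$. The tensor $g_0-g$ is independent of $t$ and
vanishes at $y=0$. Hence $|g_\delta-g|\leq C\delta$ and
$|\nabla(g_\delta-g)|\leq C$, and \eqref{eq_BG} gives
\[
\|D^{g_\delta}\phi-D^g\phi\|\leq C\delta\|\nabla\phi\|+C\|\phi\|_{U(3\delta)} .
\]
Fix all coordinates except $y_1$, with $|(y_2,\dots,y_m)|\leq R_0/2$. On the
segment $|y_1|\leq R_0/2$ we have the one-dimensional Sobolev inequality
\[
\sup|\phi|^2\leq C\int\bigl(|\phi|^2+|\nabla\phi|^2\bigr)\,dy_1 .
\]
Integration over $|y_1|<3\delta$ and over the other coordinates yields
$\|\phi\|_{U(3\delta)}^2\leq C\delta(\|\phi\|^2+\|\nabla\phi\|^2)$. With
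\eqref{eq_H1} we find
$\|D^{g_\delta}\phi-D^g\phi\|\leq C\sqrt\delta\,\|D^g\phi\|$, so for small
$\delta$
\[
\|D^{g_\delta}\phi\|\geq(1-C\sqrt\delta)\,\lambda(g)\,\|\phi\| .
\]
The claim follows because $dv^{g_\delta}/dv^g\to1$ uniformly.
\end{proof}

In Steps~2 and~3 we assume that $g=g_0$ on $U(3R)$ for some fixed
$R\in(0,R_0/3)$. Since $m\geq2$, we can use polar coordinates in the
$(y_1,y_2)$-plane. They show that $U(3R)$ is rotationally symmetric with radius
\[
w=\sqrt{y_1^2+y_2^2}\leq r .
\]

\subsection{Step 2: The metric on the handle}

Let $S^m_-:=\{\omega\in S^m:\omega_{m+1}\leq0\}$. We realize $M''$ as the union
\[
M''=(M\setminus S)\cup H,\qquad H:=B^{k+1}(3R)\times S^m_- .
\]
Here, for $0<r<3R$, the point $(rp,\omega)\in H$ is identified with the point
$(p,y,t)\in M\setminus S$ for which $(y,t)=r\omega$. This is the usual
description of a handle attachment without corners, compare
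\cite[Chapter~VI]{Kosinski}. The function $r$ extends to $H$ as the norm of the
first component. We continue it to the cylinder over $H\cap\partial M''$,
independently of $t$, and put $U''(a):=\{r<a\}\subset M''_\infty$ for
$a\leq3R$.

\begin{prop} \label{prop_metric}
For $0<3\rho<R$ there is a metric $g''_\rho$ on $M''$, of product form near the
boundary, with the following properties.
\begin{enumerate}
\item $M''_\infty\setminus U''(3\rho)$ and $M_\infty\setminus U(3\rho)$
coincide as Riemannian spin manifolds.
\item $U''(3R)$ is rotationally symmetric. Its radius $w$ is at most $3\rho$ on
$U''(3\rho)$ and equals $\sqrt{y_1^2+y_2^2}$ elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathrm O(2)$ act on $H$ through $(\omega_1,\omega_2)$, and let
$\partial_\theta$ generate the rotations. Where $r>0$, this is the action on
$(y_1,y_2)$. The metric
\[
g':=\eta(r/\rho)\,(\xi^{k+1}+\rho^2\sigma^m)+\bigl(1-\eta(r/\rho)\bigr)\,g
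\]
is smooth on $M''$, invariant on $H$, and equal to $g$ outside
$\{r<2\rho\}$. On $\{r<3\rho\}$ we have $|\partial_\theta|_{g'}\leq3\rho$,
since this bound holds for both metrics in the convex combination.

Next we make the metric a product near the boundary. In the geodesic collar
$\partial M''\times[-2\tau,0]$ of $g'$, write $g'=h_t+dt^2$. Define $g''_\rho$
by replacing $h_t$ with
\[
\eta(-t/\tau)\,h_0+\bigl(1-\eta(-t/\tau)\bigr)\,h_t .
\]
Let $\tau$ be small. Over boundary points outside $\{r\leq2\rho\}$ the collar
is then the product collar of $g$, so $h_t=h_0$ and nothing changes. Over the
remaining boundary points the collar is equivariant and lies in $\{r<3\rho\}$.
Hence $g''_\rho$ is invariant on $H$, satisfies (1), and still has
$|\partial_\theta|\leq3\rho$ on $\{r<3\rho\}$.

The action extends over the cylinder to an isometric action on $U''(3R)$. Put
$w:=|\partial_\theta|$. Consider the subsets
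\[
Z:=\{\omega_1=\omega_2=0\},\qquad N:=\{\omega_1>0,\ \omega_2=0\}
\]
of $H$, continued as products over the cylinder. Then $Z$ is the zero set of
$w$ and has codimension two, and the rotations identify $U''(3R)\setminus Z$
with $N\times\mR/2\pi\mZ$. The reflection in $\omega_2$ is an isometry which
fixes $N$ and reverses $\partial_\theta$. So $\partial_\theta$ is orthogonal to
$N$, which gives condition (a) of Definition~\ref{def_rot}. Condition (b) holds
for the circles in $M\setminus S$. Every component of $N$ meets $M\setminus S$,
so it holds for all circles.
\end{proof}

\subsection{Step 3: Comparing the spectral gaps}

\begin{prop} \label{prop_gap}
If $g\in\Rinv(M)$ and $g=g_0$ on $U(3R)$, then
\[
\liminf_{\rho\to0}\lambda(g''_\rho)\geq\lambda(g).
\]
\end{prop}

We first localize the weighted inequality.

\begin{lemma} \label{lem_local}
There is a constant $K$, depending only on $R$, such that
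\[
\|w^{-1/2}\phi\|_{\{r<R\}}\leq K\bigl(\|D\phi\|+\|\phi\|\bigr)
\]
for every test spinor $\phi$ on $(M_\infty,g)$ or on $(M''_\infty,g''_\rho)$.
\end{lemma}

\begin{proof}
We regard $\eta_R$ also as a function on $M''_\infty$, equal to $1$ on
$U''(R)$. In both manifolds the set $\{r<3R\}$ is rotationally symmetric with
$w\leq3R$, and it contains the support of $\eta_R\phi$. By
Lemma~\ref{lem_hardy},
\[
\|w^{-1/2}\eta_R\phi\|\leq2\sqrt{3R}\,\|D(\eta_R\phi)\|
\leq2\sqrt{3R}\,\Bigl(\|D\phi\|+\frac4R\|\phi\|\Bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_gap}]
Write $\lambda:=\lambda(g)$. Let $0<\epsilon<R$ and
$3\rho<\epsilon e^{-1/\epsilon}$. On both $M_\infty$ and $M''_\infty$ define a
Lipschitz function with values in $[0,1]$ by
\[
\chi:=
\begin{cases}
0 & \text{where } r\leq\epsilon e^{-1/\epsilon},\\
1+\epsilon\log(r/\epsilon) & \text{where } \epsilon e^{-1/\epsilon}\leq r\leq\epsilon,\\
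1 & \text{elsewhere.}
\end{cases}
\]
It is supported in the part which the two manifolds have in common. Its
gradient is supported in $\{r<R\}$, and on the support of the gradient
\begin{equation} \label{eq_dchi}
|\grad\chi|\leq\frac{\epsilon}{r}\leq\frac{\epsilon}{w}
\end{equation}
almost everywhere. Let $\phi$ be a test spinor on $(M''_\infty,g''_\rho)$, and
put $E:=\|D\phi\|+\|\phi\|$. We estimate $(1-\chi)\phi$ and $\chi\phi$
separately.

On the support of $1-\chi$ we have $w\leq\max(r,3\rho)\leq\epsilon$. So
Lemma~\ref{lem_local} gives
\begin{equation} \label{eq_near}
\|(1-\chi)\phi\|\leq\sqrt\epsilon\,KE .
\end{equation}

We view $\chi\phi$ as a compactly supported Lipschitz spinor on $M_\infty$. Let
$\psi$ be a test spinor on $M_\infty$ with $\|D\psi\|\leq1$, so that
$\|\psi\|\leq\lambda^{-1}$. Integration by parts gives
\[
(\chi\phi,D\psi)=(\chi D\phi,\psi)+(\grad\chi\cdot\phi,\psi).
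\]
We use \eqref{eq_dchi} and divide the factor $1/w$ evenly between $\phi$ and
$\psi$. Applying Lemma~\ref{lem_local} to $\phi$ on $M''_\infty$ and to $\psi$
on $M_\infty$, we get
\begin{equation} \label{eq_far}
\begin{split}
|(\chi\phi,D\psi)|
&\leq\lambda^{-1}\|D\phi\|
+\epsilon\,\|w^{-1/2}\phi\|_{U''(R)}\,\|w^{-1/2}\psi\|_{U(R)}\\
&\leq\lambda^{-1}\|D\phi\|+\epsilon K^2(1+\lambda^{-1})E .
\end{split}
\end{equation}
By \eqref{eq_dual}, the last line is an upper bound for $\|\chi\phi\|$. Adding
\eqref{eq_near}, we arrive at
\[
\|\phi\|\leq\lambda^{-1}\|D\phi\|+\kappa\bigl(\|D\phi\|+\|\phi\|\bigr),
\qquad\kappa:=\sqrt\epsilon\,K+\epsilon K^2(1+\lambda^{-1}).
\]
Since $\phi$ was arbitrary,
\[
\lambda(g''_\rho)\geq\frac{1-\kappa}{\lambda^{-1}+\kappa}
\qquad\text{whenever } 3\rho<\epsilon e^{-1/\epsilon}.
\]
The right-hand side tends to $\lambda$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
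By Proposition~\ref{prop_approx} we can choose $\delta$ such that
$\lambda(g_\delta)>\mu$ and $M\cap U(3\delta)\subset\mathcal U$. Apply
Propositions~\ref{prop_metric} and~\ref{prop_gap} to $g_\delta$ with
$R:=\delta/3$. For small $\rho$, the resulting metric $g'':=g''_\rho$ is a
product near $\partial M''$, equals $g$ on $M\setminus\mathcal U$, and
satisfies $\lambda(g'')>\mu>0$.
\end{proof}

\begin{remark} \label{rem_corners}
Outside the coordinate neighbourhood of $S\times[0,\infty)$ the metric was left
unchanged, and we used only that $M_\infty$ is complete and has bounded scalar
curvature. This is also true for the completion of a compact manifold with
corners whose metric has product form near the faces and corners. The proof
therefore applies as it stands to a handle attached away from the corners,
which gives \cite[Theorem~5.2]{DG}.
\end{remark}

\end{document}
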